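\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rd}{\mathbb R^d}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\Kc}{\mathbf K_c}
\newcommand{\Kloc}{\mathbf K_{\mathrm{loc}}}
\newcommand{\mus}{\mu^{\mathrm s}}
\newcommand{\mup}{\mu^{\mathrm p}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp conditions for the discrete approximation\\ of time-changed Brownian motions}
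\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Yu introduced a random walk scheme for Brownian motion on $\Rd$ time-changed by a measure $\mu$. We give a necessary and sufficient condition for this scheme to converge from given starting points. The condition involves only $\mu$ and the starting points, and the steps need only two moments. It follows that for every smooth Radon measure with full quasi-support the scheme converges from quasi-every point. It converges along all convergent families of starting points if and only if $\mu$ is in the local Kato class. The results cover nonsymmetric walks, lattice walks, measures charging polar sets, and critical Liouville Brownian motion.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

Let $W$ be a standard Brownian motion on $\Rd$, $d\ge1$. A Radon measure that charges no polar set is called smooth. It is the Revuz measure of a positive continuous additive functional (PCAF) $A$ of $W$, and it determines the time-changed Brownian motion
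\begin{equation}\label{e:X}
X_t:=W_{\tau_t},\qquad \tau_t:=\inf\{s\ge0:A_s>t\};
\end{equation}
see \cite{CF,FOT}. Here $W_\infty:=\partial$ is the point at infinity of $\Rd_\partial:=\Rd\cup\{\partial\}$. The measure has full quasi-support if $\P_x(\tau_0=0)=1$ for quasi-every $x$, that is, for all $x$ outside a polar set. Chen and Yu \cite{CY} approximate $X$ by a random walk whose holding times are read off from the measure, and they give sufficient conditions for convergence. The purpose of this paper is to determine exactly when their scheme converges.

We allow any Radon measure $\mu$ as input. It splits uniquely as $\mu=\mus+\mup$, where $\mus$ is smooth and $\mup$ is carried by a Borel polar set \cite{FST}. From now on $A$ is the PCAF of $\mus$. In Section \ref{s:pot} we define it under every $\P_x$, with values in $[0,\infty]$. We call $x$ \emph{proper} if $A$ is $\P_x$-a.s.\ finite. Quasi-every point is proper, and \eqref{e:X} defines $X$ from each proper point. From any other point, $A_t=\infty$ for all $t>0$ almost surely.

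The scheme is built from a step law $\varrho$ and a mollifier $\phi$. We take $\varrho$ to be a probability measure on $\Rd$ with mean zero and identity covariance. We take $\phi$ to be a bounded Borel probability density, defined at every point and vanishing outside $\overline B(0,L)$ for some $L\ge1$. Let $Z$ be the random walk started at $0$ that makes steps of law $\varrho$ at rate one. For $r>0$ put $\phi_r(z):=r^{-d}\phi(z/r)$ and, under $\P_x$,
\begin{equation}\label{e:scheme}
W^r_t:=x+rZ_{t/r^2},\qquad V_r^\mu(z):=\int\phi_r(y-z)\,\mu(dy),\qquad A^r_t:=\int_0^tV^\mu_r(W^r_s)\,ds .
\end{equation}
Define $\tau^r$ and $X^r$ from $(W^r,A^r)$ as in \eqref{e:X}. Thus $X^r$ stays at a site $z$ for an exponential time of mean $r^2V_r^\mu(z)$, and sites with $V^\mu_r(z)=0$ are skipped. This is the process of \cite{CY}. The covariance $\sigma^2I$ allowed there reduces to $I$ on dividing the steps by $\sigma$ and replacing $(r,\phi)$ by $(\sigma r,\phi_{1/\sigma})$.

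Write $\hat f(\theta):=\int e^{i\theta\cdot z}f(z)\,dz$, similarly for measures, and set $\Lambda:=\{\theta:\hat\varrho(\theta)=1\}$. Except in Example \ref{ex:phi}, we assume that \emph{at least one} of the following holds.
\begin{itemize}
\item[(H.1)] $\varrho$ is not singular with respect to Lebesgue measure.
\item[(H.2)] The support of $\varrho$ generates a lattice $H$, and $\sum_{h\in H}\phi(z-h)$ does not depend on $z\in\Rd$.
\item[(H.3)] $\phi$ is continuous and $\hat\phi=0$ on $\Lambda\setminus\{0\}$.
\end{itemize}

\begin{remark}\label{r:H}
(i) In \cite{CY} the law $\varrho$ has a density, so (H.1) holds there.

(ii) Condition (H.2) covers the simple random walk on $h\Z^d$ with mean holding time $d^{-1}h^{2-d}\mu(z+[0,h)^d)$ at $z$, where $h=\sqrt d\,r$.

(iii) Every $\varrho$ admits a mollifier satisfying (H.3). Indeed, $\Lambda$ is a discrete group, so it lies in a lattice of full rank. Convolve the uniform density on a fundamental cell of the dual lattice with any continuous density of compact support. For continuous $\phi$, the vanishing condition in (H.3) is necessary; see Example \ref{ex:phi}.
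\end{remark}

To state the criterion, define for $0\le r\le\delta$ the truncated Green kernel
\[
g_{r,\delta}(z):=\begin{cases}\delta,&d=1,\\ 1+\log^+\big(\delta/(|z|\vee r)\big),&d=2,\\ (|z|\vee r)^{2-d},&d\ge3,\end{cases}
\]
and for $0<r\le\delta$ set
\begin{equation}\label{e:Gamma}
\Gamma_{r,\delta}(x):=\sup\Big\{g_{r,\delta}*\nu(x):\ 0\le\nu\le\mu|_{B(x,\delta)},\ \|g_{r,\delta}*\nu\|_\infty\le1\Big\}.
\end{equation}
We call the measures $\nu$ in \eqref{e:Gamma} \emph{admissible}. The set
\[
N_\mu:=\Big\{x:\int_{B(x,1)}g_{0,1}(x-y)\,\mu(dy)=\infty\Big\}
\]
is empty for $d=1$. It is polar for $d\ge2$, because the Newtonian or logarithmic potential of a finite measure of compact support is finite outside a polar set \cite{PS}. The measure $\mu$ is in the \emph{local Kato class} $\Kloc$ if
\begin{equation}\label{e:Kato}
\lim_{\delta\downarrow0}\sup_{|x|\le R}\int_{B(x,\delta)}g_{0,\delta}(x-y)\,\mu(dy)=0\qquad\text{for every }R>0 .
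\end{equation}
This is the usual class. For $d=2$, note that $g_{0,\delta}(z)\le\log(1/|z|)$ if $|z|<\delta\le1/e$, and $\log(1/|z|)\le2g_{0,\delta}(z)$ if $|z|<\delta^2$.

We write $\DD(E)$ for the space of c\`adl\`ag paths $[0,\infty)\to E$ with the Skorokhod $J_1$ topology. Our main results are the next three theorems.

\begin{thm}[Criterion for given starting points]\label{t:main}
Let $\mu$ be a Radon measure on $\Rd$ and let $x_r\to x_0$ as $r\downarrow0$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\displaystyle\lim_{\delta\downarrow0}\limsup_{r\downarrow0}\Gamma_{r,\delta}(x_r)=0$.
\item[\rm(b)] The point $x_0$ is proper, and $(W^r,A^r)$ under $\P_{x_r}$ converges in law in $\DD(\R^{d+1})$ to $(W,A)$ under $\P_{x_0}$.
\end{itemize}
If $\mus$ has full quasi-support, they are also equivalent to:
\begin{itemize}
\item[\rm(c)] The point $x_0$ is proper, and $X^r$ under $\P_{x_r}$ converges in law in $\DD(\Rd_\partial)$ to $X$ under $\P_{x_0}$.
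\end{itemize}
For $d\le2$ one may replace $\Rd_\partial$ by $\Rd$. If we only assume $\mus\ne0$, then {\rm(a)} implies that the finite-dimensional distributions of $X^r$ converge to those of $X$ at times outside a countable set.
\end{thm}

\begin{thm}[Approximation from quasi-every point]\label{t:qe}
Let $\mu$ be a Radon measure such that $\mus$ has full quasi-support.
\begin{itemize}
\item[\rm(i)] If $x_0$ lies outside the polar set $N_\mu$ and $|x_r-x_0|=O(r)$, then {\rm(a)}, {\rm(b)} and {\rm(c)} hold.
\item[\rm(ii)] $X^r$ converges in law to $X$ in $\DD(\Rd_\partial)$ under any fixed initial distribution that does not charge $N_\mu$. If $\mu$ is smooth and $f_0\in C_c(\Rd)$ is nonnegative and nonzero, the same is true when the initial distributions of $X^r$ and $X$ are proportional to $f_0V^\mu_r\,dx$ and $f_0\,d\mu$.
\end{itemize}
\end{thm}

\begin{thm}[Approximation from all points]\label{t:kato}
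Let $\mu$ be a Radon measure such that $\mus$ has full quasi-support. Then {\rm(c)} holds for every $x_0\in\Rd$ and every family $x_r\to x_0$ if and only if $\mu\in\Kloc$.
\end{thm}

\begin{remark}
(i) Chen and Yu assume that $\mu$ is smooth with full quasi-support, that $\varrho$ has a symmetric density, and that $|\nabla\phi|$ is dominated by a multiple of this density. Their Theorem 1.2 is the second assertion of Theorem \ref{t:qe}(ii) under these assumptions. Their Theorem 1.3 gives (c) for all convergent families under four more hypotheses: the density is bounded; it has a moment of order larger than $d-2$; locally $\mu(B(x,r))\le Cr^\beta$ with $\beta>d-2$; and the local integrals of $1/V_r^\mu$ obey a growth bound. The third of these implies \eqref{e:Kato}, by summing over dyadic annuli. So Theorem \ref{t:kato} replaces it by the optimal condition and removes the other three, along with the symmetry and gradient assumptions. Theorem \ref{t:qe}(i) gives convergence from individual points with no quantitative assumption on $\mu$.

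(ii) Condition (a) does not involve $\varrho$ or $\phi$. For $x_r\equiv x_0$, Example \ref{ex:balls} shows that it is strictly weaker than $x_0\notin N_\mu$ and strictly stronger than properness of $x_0$. Our moment assumptions are needed already for Donsker's theorem, which is the case $\mu=dx$.

(iii) For $d=1$ condition (a) always holds, and results of this kind go back to Stone \cite{St63}. In higher dimensions, Bass and Khoshnevisan \cite{BK} proved invariance principles for additive functionals of lattice walks. Kartashov and Kulik \cite{KK} treat Markov chains when the means of the functionals converge uniformly. Noda \cite{No} treats processes on varying spaces whose heat kernels converge, under a uniform local Kato condition. These are sufficient conditions, uniform in the starting point, and they are closest to our intermediate Proposition \ref{p:katoconv}. Ooi \cite{Oo} obtains Liouville Brownian motion with $\gamma<\sqrt2$ as an annealed limit of time-changed simple random walks. We know of no earlier necessary and sufficient condition for the scheme, and of no earlier result for quasi-every starting point.
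\end{remark}

Let $M_\gamma$ be the Liouville measure of a massive Gaussian free field on $\R^2$, where $M_2$ means the critical (derivative) measure. We use the following almost sure facts. For $\gamma<2$, the measure satisfies $M_\gamma(B(x,r))\le Cr^\beta$ locally for some $\beta>0$, and its PCAF is strictly increasing \cite[Theorems 2.2 and 2.7]{GRV}. The measure $M_2$ is Radon, charges no polar set, and has a strictly increasing PCAF \cite{RV}. The power bound is not available at $\gamma=2$, and \cite[Corollary 1.5]{CY} is restricted to $\gamma<2$.

\begin{corollary}\label{c:LBM}
Let $\mu=M_\gamma$, so that $X$ is Liouville Brownian motion. If $\gamma\in(0,2)$, then almost surely {\rm(c)} holds for every convergent family $x_r\to x_0$. If $\gamma=2$, then almost surely {\rm(c)} holds for all $x_0$ outside a polar set and all families with $|x_r-x_0|=O(r)$. Any fixed point lies outside this polar set almost surely.
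\end{corollary}

The proof in \cite{CY} rests on Mosco convergence and H\"older estimates for semigroups. We work with the clock $A^r$ instead. There are three main points.
\begin{itemize}
\item[(i)] With two moments only, the Green function of the walk need not be $O(|z|^{2-d})$: for $d\ge5$ one long step can violate this bound. We stop the walk at its first step that is long compared with the square root of the elapsed time. This step is unlikely ever to occur, and the classical bound holds until it does. Restarting there gives a comparison of potentials that replaces the pointwise bound.
\item[(ii)] After any positive time, the increments of $A^r$ converge for every Radon measure. We show this by splitting $\mu$ locally into a Kato measure, a measure on a compact polar set, and a measure of small mass. So the scheme can fail only by being delayed at its starting point.
\item[(iii)] To decide whether there is such a delay, we solve a constrained equilibrium problem at scale $r$. It splits $\mu$ near $x_r$ into two parts. Under (a), one part has small potential at $x_r$, and the walk is unlikely to come near the other.
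\end{itemize}

Section \ref{s:prelim} collects facts from potential theory and proves a local limit theorem. Sections \ref{s:green} and \ref{s:AF} carry out (i) and (ii). Section \ref{s:start} carries out (iii) and proves the results above. Section \ref{s:ex} contains two examples.

Constants $c,C>0$ may change from line to line. Unless indicated otherwise they depend only on $d$, $\varrho$ and $\phi$. We write $p_t$ for the density of $W_t-W_0$, and $\|\cdot\|_\infty$ for the supremum over all of $\Rd$. The functional in \eqref{e:scheme} with $\nu$ in place of $\mu$ is denoted by $A^{r,\nu}$.

\section{Preliminaries}\label{s:prelim}

\subsection{Smooth measures and additive functionals}\label{s:pot}

The kernel $g_{r,\delta}$ is radially nonincreasing, and for $\lambda\ge1$,
\begin{equation}\label{e:doubling}
|w|\vee r\le\lambda(|z|\vee r)\quad\Longrightarrow\quad g_{r,\delta}(z)\le\lambda^dg_{r,\delta}(w).
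\end{equation}
Let $\Kc$ be the set of compactly supported measures in $\Kloc$. For a finite measure $\nu$ put
\[
\omega_\nu(\delta):=\sup_x\int_{B(x,\delta)}g_{0,\delta}(x-y)\,\nu(dy),\qquad a^\nu_t(x):=\int_0^tp_s*\nu(x)\,ds .
\]
If $\nu\in\Kc$, then $\omega_\nu(\delta)\to0$ as $\delta\downarrow0$. It is well known that then $\|a^\nu_t\|_\infty\to0$ as $t\downarrow0$; this also follows from the proof of Lemma \ref{l:means}. Such a measure has a finite PCAF $A^\nu$ in the strict sense, with
\[
\E_x\int_0^tf(W_s)\,dA^\nu_s=\int_0^t\!\int p_s(y-x)f(y)\,\nu(dy)\,ds
\]
for every $x$ and every Borel $f\ge0$; see \cite[Section 5.1]{FOT}.

The next lemma is a form of a result of Albeverio and Ma \cite{AM}. We include the short proof.

\begin{lemma}\label{l:decomp}
There are disjoint compact sets $F_n$ such that $\nu_n:=\mus|_{F_n}\in\Kc$ and $\mus=\sum_{n\ge1}\nu_n$.
\end{lemma}

\begin{proof}
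Given a bounded Borel set $B$ and $\e>0$, we find a compact $F\subset B$ with $\mus(B\setminus F)<\e$ and $\mus|_F\in\Kc$. Applying this successively with $B=B(0,n)\setminus\bigcup_{j<n}F_j$ and $\e=1/n$ proves the lemma.

For $d=1$, inner regularity suffices. For $d\ge2$, the functions $h_\delta(x):=\int_{B(x,\delta)}g_{0,1}(x-y)\mu(dy)$ decrease to $0$ outside $N_\mu$ as $\delta\downarrow0$, hence $\mus$-a.e. By Egorov's theorem we can choose $F$ so that the convergence is uniform on $F$. Let $x\in\Rd$ and let $x'$ be a nearest point of $F$. Then $|x'-y|\le2|x-y|$ for $y\in F$. By \eqref{e:doubling}, $\omega_{\mus|_F}(\delta)\le2^d\sup_Fh_{2\delta}$ for $\delta\le1$, and this tends to $0$.
\end{proof}

We define $A:=\sum_nA^{\nu_n}$ under every $\P_x$. By uniqueness in the Revuz correspondence, it agrees with the PCAF of $\mus$ for quasi-every $x$. For $0<s\le t$ put $A_{s,t}:=\sum_n(A^{\nu_n}_t-A^{\nu_n}_s)$. Since
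\[
\sum_n\E_x\int_s^t\1_{B(0,R)}(W_u)\,dA^{\nu_n}_u\le ts^{-d/2}\mu(B(0,R))\qquad\text{for all }R,
\]
the variable $A_{s,t}$ is $\P_x$-a.s.\ finite for every $x$. By the Markov property at time $s$, it does not depend on the choice of the $F_n$. The same is then true of $A_t=\lim_{s\downarrow0}A_{s,t}$.

By Blumenthal's zero-one law, either $A$ is $\P_x$-a.s.\ finite, or $\P_x$-a.s.\ $A_t=\infty$ for all $t>0$. In the first case, which is when $x$ is proper, the series converges locally uniformly, so $A$ is continuous with $A_0=0$. If moreover $\mus$ has full quasi-support, the Markov property at rational times shows that $A$ is $\P_x$-a.s.\ strictly increasing.

We will use an inequality of Dynkin \cite[Chapter 6]{Dy}. Let $B,B'$ be PCAFs of $W$, or of $W^r$, with bounded means $b_t(x):=\E_xB_t$ and $b'_t(x):=\E_xB'_t$. Then
\begin{equation}\label{e:dynkin}
\E_x\big[(B_t-B'_t)^2\big]\le2\,\big(b_t(x)+b_t'(x)\big)\sup_{s\le t}\|b_s-b'_s\|_\infty .
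\end{equation}
Indeed, $D:=B-B'$ satisfies $D_t^2=2\int_0^t(D_t-D_s)\,dD_s$. Under the expectation, the Markov property replaces $D_t-D_s$ by $b_{t-s}-b'_{t-s}$ evaluated at the position at time $s$.

\subsection{A local limit theorem}

By Donsker's theorem, $W^r$ under $\P_{x_r}$ converges in law to $W$ under $\P_{x_0}$ whenever $x_r\to x_0$. By Doob's inequality,
\begin{equation}\label{e:doob}
\P_x\Big(\sup_{s\le t}|W^r_s-x|\ge a\Big)\le \frac{d\,t}{a^2}.
\end{equation}
Set $k_t(z):=\E\,\phi(z-Z_t)$ and $k^r_t(z):=r^{-d}k_{t/r^2}(z/r)$, so that
\begin{equation}\label{e:mean}
\E_xV^\nu_r(W^r_t)=\int k^r_t(y-x)\,\nu(dy).
\end{equation}
Assumptions (H.1)--(H.3) are used only through part (ii) of the next proposition. Its proof is the classical Fourier argument; compare \cite{St65}.

\begin{prop}\label{p:LLT}
{\rm(i)} $\sup_z\P(Z_t\in\overline B(z,L))\le C(1+t)^{-d/2}$. In particular $k^r_t\le C(r^2+t)^{-d/2}$.

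{\rm(ii)} $t^{d/2}\|k_t-p_t\|_\infty\to0$ as $t\to\infty$. Equivalently, $t^{d/2}\|k^r_t-p_t\|_\infty\to0$ as $t/r^2\to\infty$.
\end{prop}

\begin{proof}
Let $\Psi:=1-\hat\varrho$. Then $\Psi(\theta)=|\theta|^2/2+o(|\theta|^2)$, so $\operatorname{Re}\Psi(\theta)\ge|\theta|^2/4$ on some ball $B(0,\theta_0)$. A point $\lambda$ is in $\Lambda$ exactly when $\lambda\cdot z\in2\pi\Z$ for $\varrho$-a.e.\ $z$. Hence $\Lambda$ is a discrete group, $\Psi$ is $\Lambda$-periodic, and $\operatorname{Re}\Psi>0$ outside $\Lambda$. If $f$ is continuous and integrable and $\hat f$ has compact support, then
\begin{equation}\label{e:fourier}
\E f(z-Z_t)=(2\pi)^{-d}\int e^{-i\theta\cdot z}\hat f(\theta)e^{-t\Psi(\theta)}\,d\theta .
\end{equation}
Taking a Schwartz function $f\ge\1_{\overline B(0,L)}$ with $\supp\hat f\subset B(0,\theta_0)$ gives (i). We prove (ii) in each of the three cases.

\emph{Case} (H.3). Let $\psi$ be a Schwartz function with $\int\psi=1$ and $\hat\psi$ of compact support, and take $f=\phi*\psi_\e$ in \eqref{e:fourier}. Only finitely many balls $B(\lambda,\theta_0/2)$, $\lambda\in\Lambda$, meet $\supp\hat f$. The integral outside these balls is exponentially small in $t$. In the ball around $\lambda$, substitute $\theta=\lambda+u/\sqrt t$. By dominated convergence, this ball contributes $e^{-i\lambda\cdot z}\hat f(\lambda)p_t(z)+o(t^{-d/2})$ uniformly in $z$. Since $\hat f(0)=1$ and $\hat f=0$ on $\Lambda\setminus\{0\}$, we get (ii) with $f$ in place of $\phi$.

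Now let $\|h\|_*:=\sum_{j\in\Z^d}\sup_{j+[0,1]^d}|h|$. By (i),
\[
t^{d/2}\big|\E(f-\phi)(z-Z_t)\big|\le C\|f-\phi\|_*\le C\int|\psi(y)|\,\|\phi(\cdot-\e y)-\phi\|_*\,dy .
\]
As $\phi\in C_c(\Rd)$, the right side tends to $0$ with $\e$ by dominated convergence. This proves (ii).

\emph{Case} (H.2). Let $v$ be the covolume of $H$, so that $\sum_h\phi(z-h)=1/v$. Here $\Lambda$ is the dual lattice of $H$. Fourier inversion on $\Rd/\Lambda$ and the same substitution give $\P(Z_t=h)=vp_t(h)+o(t^{-d/2})$ uniformly in $h\in H$. The sum $k_t(z)=\sum_h\phi(z-h)\P(Z_t=h)$ has a bounded number of nonzero terms. In each of them $|p_t(h)-p_t(z)|\le Ct^{-(d+1)/2}$, and (ii) follows.

\emph{Case} (H.1). Here $\Lambda=\{0\}$. Choose $\alpha>0$ and a bounded probability density $h$ of compact support with $\varrho\ge\alpha h\,dx$. Let $\zeta$ have density $h$ and be independent of $Z$. The variable $Z_t$ is the sum of a Poisson$(\alpha t)$ number $N$ of copies of $\zeta$ and an independent remainder. So the total variation distance between the laws of $Z_t$ and $Z_t+\zeta$ is at most that between the laws of $N$ and $N+1$, which tends to $0$. With (i), this gives
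\[
k_t(z)-\E(\phi*h)(z-Z_t)=\E k_{t/2}(z-Z_{t/2})-\E k_{t/2}(z-Z_{t/2}-\zeta)=o(t^{-d/2})
\]
uniformly in $z$. Since $\phi*h$ satisfies (H.3), we are done.
\end{proof}

\section{Green function estimates}\label{s:green}

For a finite measure $\nu$ and $0<r\le\delta$, define
\[
U_{r,\delta}\nu(x):=\E_x\int_0^\infty e^{-t/\delta^2}\,dA^{r,\nu}_t .
\]
This function is bounded because $V_r^\nu$ is. In this section we prove the following comparison.

\begin{prop}\label{p:green}
Let $0<r\le\delta$, let $\nu$ be a finite measure, and let $x\in\Rd$.
\begin{itemize}
\item[\rm(i)] For every $\eta>0$ there is a constant $C_\eta$, independent of $r,\delta,\nu,x$, such that
\[
U_{r,\delta}\nu(x)\le C_\eta\,g_{r,\delta}*\nu(x)+\eta\,\|g_{r,\delta}*\nu\|_\infty .
\]
In particular $\|U_{r,\delta}\nu\|_\infty\le C\|g_{r,\delta}*\nu\|_\infty$.
\item[\rm(ii)] If $\nu$ is carried by $\overline B(x,3\delta)$, then $U_{r,\delta}\nu(x)\ge c\,g_{r,\delta}*\nu(x)$.
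\end{itemize}
\end{prop}

For $K\ge1$ consider the stopping time $T_K:=\inf\{t>0:|Z_t-Z_{t-}|>K\sqrt{1+t}\}$. Counting the expected number of such steps, we get
\begin{equation}\label{e:TK}
\P(T_K<\infty)\le\int_0^\infty\varrho\big(|z|^2>K^2(1+t)\big)\,dt\le d/K^2 .
\end{equation}

\begin{lemma}\label{l:offdiag}
For all $t\ge0$ and $z\in\Rd$,
\[
\E\big[\phi(z-Z_t);\,t<T_K\big]\le C_K(1+t)^{-d/2}e^{-|z|/\sqrt{1+t}} .
\]
\end{lemma}

\begin{proof}
Put $b:=\sqrt{1+t}$ and $\lambda:=2\sqrt d/b$. Let $G$ be the event that $Z$ makes no step longer than $Kb$ during $[0,t/2]$. Let $v$ be a unit vector. Since $\varrho$ is centered, $|\int_{|y|\le Kb}v\cdot y\,\varrho(dy)|\le d/(Kb)$. Taylor's formula then gives
\[
\int_{|y|\le Kb}e^{\lambda v\cdot y}\varrho(dy)\le1+\frac{\lambda d}{Kb}+\frac{\lambda^2}2e^{\lambda Kb}\le1+\frac{C_K}{b^2}.
\]
Therefore
\[
\E\big[e^{\lambda v\cdot Z_{t/2}};G\big]=\exp\Big\{\frac t2\Big(\int_{|y|\le Kb}e^{\lambda v\cdot y}\varrho(dy)-1\Big)\Big\}\le C_K .
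\]
Summing over $v=\pm e_1,\dots,\pm e_d$ yields $\E[e^{2|Z_{t/2}|/b};G]\le C_K$.

We now split time in half, as in \cite[Proposition 2.4.6]{LL} and \cite[Section 4.1]{CY}. If $t<T_K$, no step in $[0,t]$ is longer than $Kb$. If also $|Z_t-z|\le L$, one of the two independent increments $Z_{t/2}$ and $Z_t-Z_{t/2}$ has length at least $(|z|-L)/2$. Conditioning on that increment, we obtain
\[
\P(|Z_t-z|\le L,\ t<T_K)\le2\,\P\Big(|Z_{t/2}|\ge\frac{|z|-L}2;\,G\Big)\sup_w\P\big(Z_{t/2}\in\overline B(w,L)\big).
\]
The first probability on the right is at most $C_Ke^{-(|z|-L)/b}$. The supremum is at most $Cb^{-d}$ by Proposition \ref{p:LLT}(i). As $\phi$ is bounded and $b\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:green}]
Write $g:=g_{r,\delta}$ and $u:=U_{r,\delta}\nu$. For $z\in\Rd$ write $a:=|z|\vee r$.

(i) By Lemma \ref{l:offdiag}, scaling, and the substitution $s=r^2+t$,
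\[
\E\int_0^{r^2T_K}e^{-t/\delta^2}\phi_r(z-rZ_{t/r^2})\,dt\le C_K\int_{r^2}^\infty e^{-s/\delta^2}s^{-d/2}e^{-|z|/\sqrt s}\,ds\le C_K\,g(z).
\]
For $d=1$ the last inequality follows by dropping the factor $e^{-|z|/\sqrt s}$. For $d\ge2$, the integral over $[r^2,a^2]$ is at most $Ca^{2-d}$. The integral over $[a^2,\infty)$ is at most $Ca^{2-d}$ if $d\ge3$, and at most $1+2\log^+(\delta/a)$ if $d=2$.

Take $z=y-x$ and integrate against $\nu(dy)$. The strong Markov property at $r^2T_K$ and \eqref{e:TK} give
\begin{equation}\label{e:renew}
u(x)\le C_K\,g*\nu(x)+dK^{-2}\|u\|_\infty .
\end{equation}
Since $u$ is bounded, the choice $K^2=2d$ shows that $\|u\|_\infty\le C\|g*\nu\|_\infty$. Insert this in \eqref{e:renew} and take $K$ large to obtain (i).

(ii) By Proposition \ref{p:LLT}(ii) there is $t_0\ge1$ such that $k^r_t(z)\ge ct^{-d/2}$ whenever $t\ge t_0a^2$. If $a\le3\delta$, then
\[
\int_0^\infty e^{-t/\delta^2}k^r_t(z)\,dt\ge c\int_{t_0a^2}^{36t_0\delta^2}t^{-d/2}\,dt\ge c\int_a^{6\delta}s^{1-d}\,ds\ge c\,g(z).
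\]
Now apply \eqref{e:mean}.
\end{proof}

\section{Convergence of additive functionals}\label{s:AF}

Throughout this section $x_r\to x_0$ is an arbitrary convergent family. The walks are considered under $\P_{x_r}$, and Brownian motion under $\P_{x_0}$. We use the following standard fact \cite[Theorem 3.2]{Bi} about random elements of a separable metric space:
\begin{equation}\label{e:bill}
\begin{gathered}
\text{if }Y_{r,n}\Rightarrow Y_n\text{ as }r\downarrow0,\quad Y_n\Rightarrow Y\text{ as }n\to\infty,\quad\text{and}\\
\lim_{n\to\infty}\limsup_{r\downarrow0}\P\big(\dist(Y_{r,n},Y^r)>\e\big)=0\text{ for all }\e>0,\quad\text{then }Y^r\Rightarrow Y .
\end{gathered}
\end{equation}

\subsection{Measures in the Kato class}

Put $a^{r,\nu}_t(x):=\E_xA^{r,\nu}_t$.

\begin{lemma}\label{l:means}
If $\nu\in\Kc$ and $T>0$, then $\sup_{t\le T}\|a^{r,\nu}_t-a^\nu_t\|_\infty\to0$ as $r\downarrow0$.
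\end{lemma}

\begin{proof}
Let $\delta>0$, $s:=\delta^2/(8d)$ and $Lr\le\delta/2$. Fix $x$ and put $\nu':=\nu|_{B(x,\delta)}$. For any $z$, split the integral $g_{r,\delta}*\nu'(z)$ according to whether $|z-y|<\delta$. If $|z-y|\ge\delta>|x-y|$, then $g_{r,\delta}(z-y)\le g_{0,\delta}(x-y)$. Hence $\|g_{r,\delta}*\nu'\|_\infty\le2\omega_\nu(\delta)$.

The functionals $A^{r,\nu}$ and $A^{r,\nu'}$ agree until $W^r$ leaves $B(x,\delta/2)$. By \eqref{e:doob}, this happens by time $s$ with $\P_x$-probability at most $1/2$. The strong Markov property and Proposition \ref{p:green}(i) give
\[
a^{r,\nu}_s(x)\le e\,U_{r,\delta}\nu'(x)+\tfrac12\|a^{r,\nu}_s\|_\infty\le C\omega_\nu(\delta)+\tfrac12\|a^{r,\nu}_s\|_\infty .
\]
Thus $\|a_s^{r,\nu}\|_\infty\le C\omega_\nu(\delta)$. By Proposition \ref{p:LLT}(ii) and Fatou's lemma, $a^\nu_s$ satisfies the same bound. By \eqref{e:mean},
\[
\sup_{t\le T}\|a^{r,\nu}_t-a^\nu_t\|_\infty\le C\omega_\nu(\delta)+T\nu(\Rd)\sup_{t\ge s}\|k^r_t-p_t\|_\infty .
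\]
Let $r\downarrow0$ and then $\delta\downarrow0$.
\end{proof}

The passage from the means to the functionals follows Dynkin's method, as do \cite{KK,No}.

\begin{prop}\label{p:katoconv}
If $\nu\in\Kc$ and $t_1,\dots,t_k\in[0,T]$, then
$\big(W^r,(A^{r,\nu}_{t_i})_{i\le k}\big)\Rightarrow\big(W,(A^\nu_{t_i})_{i\le k}\big)$ in $\DD(\Rd)\times\R^k$.
\end{prop}

\begin{proof}
Let $\psi\in C_c(\Rd)$ be a probability density. Put $f_n:=\psi_{1/n}*\nu\in C_c(\Rd)$ and $m_n:=f_n\,dx\in\Kc$. For fixed $n$ we have $V_r^{m_n}\to f_n$ uniformly, and $A^{m_n}_t=\int_0^tf_n(W_s)\,ds$. So the assertion for $m_n$ follows from Donsker's theorem.

The functions $a^\nu_t$, $t\le T$, are uniformly bounded and uniformly equicontinuous. Indeed, for each $s>0$ they are within $\|a^\nu_s\|_\infty$ of the bounded, uniformly Lipschitz family $a^\nu_t-a^\nu_{s\wedge t}$. Since $a^{m_n}_t=\psi_{1/n}*a^\nu_t$, it follows that $\Delta_n:=\sup_{t\le T}\|a_t^{m_n}-a^\nu_t\|_\infty\to0$. By \eqref{e:dynkin} and Lemma \ref{l:means}, for $t\le T$ both
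\[
\E_{x_0}\big[(A^{m_n}_t-A^\nu_t)^2\big]\qquad\text{and}\qquad\limsup_{r\downarrow0}\E_{x_r}\big[(A^{r,m_n}_t-A^{r,\nu}_t)^2\big]
\]
are at most $4\|a^\nu_T\|_\infty\Delta_n$. Now apply \eqref{e:bill}.
\end{proof}

\subsection{General Radon measures}

\begin{prop}\label{p:incr}
Let $\mu$ be any Radon measure, let $0<s<T$, and let $t_1,\dots,t_k\in[s,T]$. Then
$\big(W^r,(A^r_{t_i}-A^r_s)_{i\le k}\big)\Rightarrow\big(W,(A_{s,t_i})_{i\le k}\big)$ in $\DD(\Rd)\times\R^k$.
\end{prop}

\begin{proof}
Take $\nu_j$ from Lemma \ref{l:decomp} and put $\kappa_n:=\mu-\sum_{j\le n}\nu_j$. Proposition \ref{p:katoconv} applies to $\sum_{j\le n}\nu_j$, and the increments of its PCAF increase to $A_{s,t_i}$. By \eqref{e:bill}, it suffices to show that for each $\e>0$,
\[
q:=\lim_{n\to\infty}\limsup_{r\downarrow0}\P_{x_r}\big(A^{r,\kappa_n}_T-A^{r,\kappa_n}_s>\e\big)=0 .
\]

Let $R>0$, let $F$ be a compact polar set, and put $E:=F\cup B(0,R)^c$. The measure $\kappa_n|_E$ contributes to the increment only if $W^r$ comes within distance $Lr$ of the closed set $E$ during $[s,T]$. By Donsker's theorem, the upper limit of the probability of this event is at most
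\[
\P_{x_0}(W_t\in E\text{ for some }t\in[s,T])\le\P_{x_0}\Big(\sup_{t\le T}|W_t|\ge R\Big).
\]
By \eqref{e:mean} and Proposition \ref{p:LLT}(i), the contribution of $\kappa_n|_{E^c}$ has mean at most $CTs^{-d/2}\kappa_n(E^c)$. Since $\kappa_n(E^c)\downarrow\mup(E^c)$, we get
\[
q\le\P_{x_0}\Big(\sup_{t\le T}|W_t|\ge R\Big)+C\e^{-1}Ts^{-d/2}\mup\big(B(0,R)\setminus F\big).
\]
The measure $\mup$ is inner regular and carried by a Borel polar set, so the choice of $F$ makes the last term arbitrarily small. Finally let $R\to\infty$.
\end{proof}

\section{Approximation under individual starting points}\label{s:start}

\subsection{The clock near time zero}

It remains to control $A^r$ at small times. We show that this is exactly what condition (a) does.

\begin{prop}\label{p:delay}
Condition {\rm(a)} of Theorem \ref{t:main} holds if and only if
\begin{equation}\label{e:T}
\lim_{t\downarrow0}\limsup_{r\downarrow0}\P_{x_r}(A^r_t>\e)=0\qquad\text{for every }\e>0 .
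\end{equation}
\end{prop}

The proof uses an equilibrium problem with an upper constraint. Problems of this type are familiar in logarithmic potential theory; see \cite{DS}. Wiener-type tests for the continuum clock, in terms of a capacity relative to a measure, appear in \cite{BDM}.

\begin{lemma}\label{l:equil}
Let $0<r\le\delta$, and let $m$ be a finite measure with compact support. There is a measure $\nu\le m$ such that $\|g_{r,\delta}*\nu\|_\infty\le2^d$ and $g_{r,\delta}*\nu\ge1$ on $\supp(m-\nu)$.
\end{lemma}

\begin{proof}
The kernel $g:=g_{r,\delta}$ is bounded, continuous and even. So
\[
J(\nu):=\frac12\iint g(y-z)\,\nu(dy)\,\nu(dz)-\nu(\Rd)
\]
attains its minimum on the weakly compact set $\{\nu:0\le\nu\le m\}$. Let $\nu$ be a minimizer and let $v:=g*\nu$, a continuous function. Take $\kappa:=(m-\nu)|_{\{v<1\}}-\nu|_{\{v>1\}}$. For $s\in[0,1]$ we have $0\le\nu+s\kappa\le m$ and
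\[
J(\nu+s\kappa)=J(\nu)-s\int|v-1|\,d|\kappa|+O(s^2).
\]
Minimality forces $\kappa=0$. Hence $v\ge1$ on $\supp(m-\nu)$ and $v\le1$ on $\supp\nu$.

If $\nu\ne0$ and $z\in\Rd$, let $z'$ be a nearest point of $\supp\nu$. Then $|z'-y|\le2|z-y|$ for $y\in\supp\nu$, and \eqref{e:doubling} gives $v(z)\le2^dv(z')\le2^d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:delay}]
Let $Lr\le\delta/2$, and write $x:=x_r$ and $g:=g_{r,\delta}$.

\emph{Condition {\rm(a)} implies \eqref{e:T}.} Apply Lemma \ref{l:equil} to $m:=\mu|_{B(x,\delta)}$, and put $u:=U_{r,\delta}\nu$. The measure $2^{-d}\nu$ is admissible, so $g*\nu(x)\le2^d\Gamma_{r,\delta}(x)$. By Proposition \ref{p:green}(i), for every $\eta>0$,
\begin{equation}\label{e:ux}
u(x)\le2^d\big(C_\eta\Gamma_{r,\delta}(x)+\eta\big).
\end{equation}

Let $F$ be the closed $Lr$-neighborhood of $\supp(m-\nu)$, and let $\sigma:=\inf\{t\ge0:W^r_t\in F\}$. For $z\in F$, Lemma \ref{l:equil} and \eqref{e:doubling} give $g*\nu(z)\ge(1+L)^{-d}$. Moreover $\nu$ is carried by $\overline B(z,3\delta)$. So $u\ge c$ on $F$ by Proposition \ref{p:green}(ii). The strong Markov property yields
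\[
u(x)\ge\E_x\big[e^{-\sigma/\delta^2}u(W^r_\sigma);\sigma<\infty\big]\ge c\,\P_x(\sigma\le\delta^2).
\]
Also $\P_x(A^{r,\nu}_{\delta^2}>\e)\le e\,u(x)/\e$ by Markov's inequality.

Let $t\le\delta^2$. If $\sigma>t$ and $W^r$ stays in $B(x,\delta/2)$ up to time $t$, then $A^r_t=A^{r,\nu}_t$. Combining these facts with \eqref{e:doob} and \eqref{e:ux}, we get
\[
\P_{x_r}(A^r_t>\e)\le\frac{4d\,t}{\delta^2}+C(1+\e^{-1})\big(C_\eta\Gamma_{r,\delta}(x_r)+\eta\big).
\]
Let $r$, $t$, $\delta$ and $\eta$ tend to $0$, in this order. This gives \eqref{e:T}.

\emph{Condition \eqref{e:T} implies {\rm(a)}.} Let $\nu$ be admissible for $\Gamma_{r,\delta}(x)$. Put $u:=U_{r,\delta}\nu$ and $Y:=\int_0^\infty e^{-s/\delta^2}dA^{r,\nu}_s$. Proposition \ref{p:green} gives $\|u\|_\infty\le C$ and $g*\nu(x)\le C\,\E_xY$. By the Markov property,
\[
\E_x[Y^2]=2\,\E_x\int_0^\infty e^{-2s/\delta^2}u(W^r_s)\,dA^{r,\nu}_s\le2\|u\|_\infty^2\le C .
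\]
Fix $t>0$. The part of $Y$ coming from $[t,\infty)$ has mean at most $e^{-t/\delta^2}\|u\|_\infty$. The part coming from $[0,t]$ is at most $A^r_t\wedge Y$. So $\E_xY\le Ce^{-t/\delta^2}+\e+\E_x[Y;A^r_t>\e]$. Apply the Cauchy--Schwarz inequality and take the supremum over $\nu$ to get
\[
\Gamma_{r,\delta}(x_r)\le C\big(e^{-t/\delta^2}+\e+\P_{x_r}(A^r_t>\e)^{1/2}\big).
\]
Let $r$, $\delta$, $t$ and $\e$ tend to $0$, in this order. This gives (a).
\end{proof}

\subsection{Convergence in the Skorokhod topology}

To invert the clocks we need some information at large times.

\begin{lemma}\label{l:long}
{\rm(i)} If $d\le2$ and $\mus\ne0$, then $A^r_\infty=\infty$ and $A_\infty=\infty$ $\P_x$-a.s.\ for all $x$ and $r$.

{\rm(ii)} If $d\ge3$, then for all $x\in\Rd$, $r\le1$ and $M,T>0$,
\[
\P_x(|W^r_t|\le M\text{ for some }t\ge T)\le C(M+1)^dT^{1-d/2}.
\]
The same bound holds for $W$.
\end{lemma}

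\begin{proof}
(i) Let $\nu$ be a nonzero term $\nu_n$ from Lemma \ref{l:decomp}, and let $B$ be either $A^{r,\nu}$ or $A^\nu$. Put $h(T):=\int_0^T(1+t)^{-d/2}dt$, which tends to $\infty$. By Proposition \ref{p:LLT}, or by the formula for $p_t$, there are $c_1,c_2>0$ independent of $x$ such that $\E_xB_T\ge c_1h(T)$ and $\sup_y\E_yB_T\le c_2h(T)$ for all $T\ge T_0(x)$. By \eqref{e:dynkin} with $B'=0$, we have $\E_x[B_T^2]\le2c_2^2h(T)^2$. The Paley--Zygmund inequality now gives $\inf_x\P_x(B_\infty=\infty)>0$. The event $\{B_\infty=\infty\}$ is invariant under time shifts. By the Markov property and L\'evy's zero-one law, it has probability one.

(ii) Covering $B(0,M+1)$ by balls of radius $r$ and using Proposition \ref{p:LLT}(i), we get $\P_x(|W^r_t|<M+1)\le C(M+1)^dt^{-d/2}$. So the mean time spent in $B(0,M+1)$ after $T$ is at most $C(M+1)^dT^{1-d/2}$. By \eqref{e:doob}, a walk started in $\overline B(0,M)$ stays in $B(0,M+1)$ for time $1/(2d)$ with probability at least $1/2$. The strong Markov property gives the claim. The same argument applies to $W$.
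\end{proof}

In particular, if $\mus\ne0$, then $X^r$ has paths in $\DD(\Rd)$ for $d\le2$, and in $\DD(\Rd_\partial)$ for $d\ge3$.

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:delay}, we may replace (a) by \eqref{e:T}.

\emph{Step 1: \eqref{e:T} is equivalent to {\rm(b)}.} Assume \eqref{e:T}. Proposition \ref{p:incr} gives
\[
\P_{x_0}(A_t>1)=\lim_{s\downarrow0}\P_{x_0}(A_{s,t}>1)\le\limsup_{r\downarrow0}\P_{x_r}(A^r_t>1),
\]
which is less than $1$ for small $t$. So $x_0$ is proper. Now let $s\downarrow0$ in Proposition \ref{p:incr}, using \eqref{e:T} and \eqref{e:bill}. This shows that the finite-dimensional distributions of $A^r$ converge jointly with $W^r$. The processes $A^r$ are nondecreasing and $A$ is continuous, so the convergence holds in the locally uniform topology. This is (b). Conversely, (b) gives $\limsup_r\P_{x_r}(A^r_t>\e)\le\P_{x_0}(A_t\ge\e)$, which tends to $0$ with $t$.

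\emph{Step 2: {\rm(b)} implies {\rm(c)}.} Assume that $\mus$ has full quasi-support, and let $r_n\downarrow0$. By Skorokhod's representation theorem, we may assume that $(W^n,A^n):=(W^{r_n},A^{r_n})$ converges to $(W,A)$ locally uniformly, almost surely. Write $\tau^n$ and $X^n$ accordingly.

Fix $T,\e>0$. Since $A$ is continuous and strictly increasing, $\beta:=\min_{s\le T}(A_{s+\e}-A_s)>0$. Suppose that $|A^n-A|<\beta$ on $[0,T+\e]$. If $\tau_t<T$, then $A_{\tau_t}=t$ and $A^n_{\tau_t+\e}>t$, so $\tau^n_t\le\tau_t+\e$. If $\tau^n_t<T$, then $A^n_{\tau^n_t}=t$ and $A_{\tau^n_t+\e}>t$, so $\tau_t\le\tau^n_t+\e$. Hence $\tau^n_t\wedge T\to\tau_t\wedge T$ uniformly in $t\ge0$. Therefore, almost surely, for every $T$,
\begin{equation}\label{e:stopped}
W^n_{\tau^n_t\wedge T}\longrightarrow W_{\tau_t\wedge T}
\end{equation}
uniformly in $t\ge0$.

Let $d\le2$ and $S>0$. By Lemma \ref{l:long}(i), there is almost surely a $T$ with $A_T>S$. Then $\tau_t\le T$ and $\tau^n_t\le T$ for all $t\le S$ and all large $n$. So $X^n\to X$ uniformly on $[0,S]$.

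Let $d\ge3$, and fix a metric on the compact space $\Rd_\partial$. Given $\e>0$, choose $M$ so that $\Rd_\partial\setminus\overline B(0,M)$ has diameter less than $\e$. If $W^n$ avoids $\overline B(0,M)$ from time $T$ on, then $X^n_t$ is within $\e$ of $W^n_{\tau^n_t\wedge T}$ for all $t$. The same holds for $W$ and $X$. By Lemma \ref{l:long}(ii), these events have probability at least $1-\e$ if $T$ is large, uniformly in $n$. With \eqref{e:stopped}, this shows that $X^n\to X$ uniformly on $[0,\infty)$ in probability. So (c) holds in all dimensions.

\emph{Step 3: {\rm(c)} implies \eqref{e:T}.} If $A^r_t>\e$, then $\tau^r_s\le t$ for all $s<\e$. Hence, for $a>0$,
\[
\P_{x_r}(A^r_t>\e)\le\P_{x_r}\Big(\sup_{s\le t}|W^r_s-x_0|>a\Big)+\P_{x_r}\big(X^r_s\in\overline B(x_0,a)\text{ for all }s<\e\big).
\]
The last event defines a closed subset of $\DD(\Rd_\partial)$. By (c) and \eqref{e:doob},
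\[
\lim_{t\downarrow0}\limsup_{r\downarrow0}\P_{x_r}(A^r_t>\e)\le\P_{x_0}\big(X_s\in\overline B(x_0,a)\text{ for all }s<\e\big).
\]
As $a\downarrow0$, the right side tends to the probability that $X\equiv x_0$ on $[0,\e)$. This is zero, because $\{\tau_s:s<\e\}$ contains a nondegenerate interval and $W$ is constant on no such interval.

\emph{Step 4: finite-dimensional distributions.} Assume (b) and $\mus\ne0$, and use the representation of Step 2. The process $\tau$ is c\`adl\`ag with values in $[0,\infty]$. So for all $t>0$ outside a countable set, $\tau_{t-}=\tau_t$ almost surely. For such $t$ we have $A_s<t$ for $s<\tau_t$, and $A_s>t$ for $s>\tau_t$. Hence $\tau^n_t\to\tau_t$ in $[0,\infty]$, and \eqref{e:stopped} holds at this $t$. The last two paragraphs of Step 2 then give $X^n_t\to X_t$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:qe}]
(i) If $d=1$, then $\Gamma_{r,\delta}(x_r)\le\delta\mu(B(x_r,\delta))$, so (a) holds. Let $d\ge2$ and $|x_r-x_0|\le\lambda r$. Then $|x_0-y|\vee r\le(1+\lambda)(|x_r-y|\vee r)$ for all $y$. By \eqref{e:doubling}, for $\delta\le1/2$,
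\[
\limsup_{r\downarrow0}\Gamma_{r,\delta}(x_r)\le(1+\lambda)^d\int_{B(x_0,2\delta)}g_{0,1}(x_0-y)\,\mu(dy).
\]
As $x_0\notin N_\mu$, the integral is finite and $\mu(\{x_0\})=0$. So it tends to $0$ with $\delta$, and (a) holds.

(ii) The first assertion follows from (i) by dominated convergence. For the second, let $\Phi$ be bounded and continuous on $\DD(\Rd_\partial)$, and put $u_r(x):=\E_x\Phi(X^r)$. Then
\[
\int u_rf_0V^\mu_r\,dx=\iint(u_rf_0)(y-rz)\,\phi(z)\,dz\,\mu(dy).
\]
By (i), $u_r(y-rz)\to\E_y\Phi(X)$ for all $z$ and all $y\notin N_\mu$. Since $\mu$ is smooth, $\mu(N_\mu)=0$. So the integral converges to $\int\E_y[\Phi(X)]f_0(y)\,\mu(dy)$. Dividing by the same expression for $\Phi\equiv1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kato}]
We have $\Gamma_{r,\delta}(x)\le\int_{B(x,\delta)}g_{0,\delta}(x-y)\mu(dy)$. So $\mu\in\Kloc$ implies (a), and hence (c), for every convergent family.

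Conversely, suppose that (c), and hence \eqref{e:T}, holds for every convergent family. Fix $R,\e>0$. We claim that for some $t>0$ and all small $r$,
\begin{equation}\label{e:half}
\sup_{|x|\le R+1}\P_x(A^r_t>\e)\le1/2 .
\end{equation}
Otherwise there are $r_n$ strictly decreasing to $0$ and $|y_n|\le R+1$ with $\P_{y_n}(A^{r_n}_{1/n}>\e)>1/2$. Along a subsequence, $y_n$ converges to some $x_0$. Put $x_{r_n}:=y_n$ along this subsequence, and $x_r:=x_0$ for all other $r$. This family violates \eqref{e:T}.

We now use an iteration in the manner of Khas'minskii. Let $\nu:=\mu|_{B(0,R)}$ and $Lr\le1$. The functional $A^{r,\nu}$ vanishes until $W^r$ enters $\overline B(0,R+1)$. So \eqref{e:half} and the strong Markov property give $\P_x(A^{r,\nu}_t>\e)\le1/2$ for all $x\in\Rd$. Since $A^{r,\nu}$ is continuous, restarting at the times it exceeds $\e,2\e,\dots$ gives $\P_x(A^{r,\nu}_t>k\e)\le2^{-k}$. Thus $\|a^{r,\nu}_t\|_\infty\le2\e$ for all small $r$. By \eqref{e:mean}, Proposition \ref{p:LLT}(ii) and Fatou's lemma, $\|a^\nu_t\|_\infty\le2\e$.

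Finally, for $|z|<\delta$,
\[
\int_0^{\delta^2}p_s(z)\,ds\ge c\int_{|z|/2}^\delta s^{1-d}\,ds\ge c\,g_{0,\delta}(z).
\]
Hence $\omega_\nu(\delta)\le C\e$ whenever $\delta^2\le t$. Since $\e$ and $R$ were arbitrary, $\mu\in\Kloc$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:LBM}]
By the facts quoted before the corollary, $M_\gamma$ is almost surely smooth with full quasi-support, and $M_\gamma\in\Kloc$ if $\gamma<2$. Apply Theorems \ref{t:kato} and \ref{t:qe}(i). The set $N_{M_2}$ is polar, so it has Lebesgue measure zero. The law of $M_2$ is translation invariant, so the probability that $x\in N_{M_2}$ does not depend on $x$. By Fubini's theorem it is zero.
\end{proof}

\section{Examples}\label{s:ex}

The first example shows that the scheme can fail from a point at which $X$ is well defined, and that it can converge from a point of $N_\mu$.

\begin{example}\label{ex:balls}
Let $d\ge3$ and $\e_n\in(0,1]$. For $n\ge2$, let $m_n$ be the uniform measure of total mass $\e_n2^{-n(d-2)}$ on $B_n:=B(2^{-n}e_1,4^{-n})$. Then $\mu:=dx+\sum_nm_n$ is a smooth Radon measure with full quasi-support. Its density is locally bounded away from the origin. Brownian motion from $0$ hits $B_n$ with probability $2^{-n(d-2)}$, so it hits only finitely many of these balls. Hence every point is proper. We claim that
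\[
0\notin N_\mu\iff\sum_n\e_n<\infty,\qquad\qquad\text{(c) holds for }x_r\equiv0\iff\e_n\to0 .
\]
The first equivalence holds because $2^{-n-1}\le|y|\le2^{-n+1}$ on $B_n$.

For the second, take $r=2^{-n}<\delta/2$. Then $m_n$ is admissible, so $\Gamma_{r,\delta}(0)\ge2^{2-d}\e_n$. Thus (a) forces $\e_n\to0$.

Conversely, let $2^{-N-1}<r\le2^{-N}$ and $r\le\delta\le1$, and let $\nu$ be admissible. Split $\nu$ into a part below $dx$ and parts $m_n'\le m_n$. The first part contributes at most $C\delta^2$ to $g_{r,\delta}*\nu(0)$, and $m'_n=0$ unless $2^{-n-1}<\delta$. Evaluating the potential at the center of $B_n$ shows that $m_n'$ has mass at most $(4^{-n}\vee r)^{d-2}$. So $m_n'$ contributes at most $C\min\{\e_n,2^{-n}+2^{n-N}\}$ if $n\le N$. It contributes at most $C\e_n2^{N-n}$ if $n>N$. Therefore
\[
\Gamma_{r,\delta}(0)\le C\delta+C\sum_n\min\{\e_n,2^{-|n-N|}\}.
\]
If $\e_n\to0$, the sum tends to $0$ as $N\to\infty$, and (a) holds.
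\end{example}

The second example shows that for a continuous mollifier, Theorem \ref{t:kato} fails whenever (H.3) does.

\begin{example}\label{ex:phi}
Suppose that $\phi$ is continuous and $\hat\phi(\lambda)\ne0$ for some $\lambda\in\Lambda\setminus\{0\}$. After a rotation, $\lambda=|\lambda|e_1$. The first coordinate of a step then generates a lattice $b\Z$ with $b>0$ and $b|\lambda|\in2\pi\Z$. Let $\bar\phi$ be the first marginal density of $\phi$, and put $P(s):=b\sum_{k\in\Z}\bar\phi(s-kb)$. This function is continuous and $b$-periodic with mean one. Its Fourier coefficient at frequency $|\lambda|$ is $\hat\phi(\lambda)\ne0$. So $P(s)>1$ for some $s$, which we fix.

Let $\mu$ be Lebesgue measure plus the surface measure on $\{y_1=0\}$. Then $\mu\in\Kloc$, it has full quasi-support, and $V_r^\mu(z)=1+r^{-1}\bar\phi(-z_1/r)$. Start the walk at $x_r:=-rse_1$. Every site $z$ that it visits has $-z_1/r\in s+b\Z$.

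Define $\tilde\phi:=\bar\phi/P(s)$ on $s+b\Z$, and $\tilde\phi:=b^{-1}\1_{[0,b)}$ elsewhere on $\R$. This mollifier satisfies (H.2) in dimension one. The first coordinate of $X^r$ is exactly the one-dimensional scheme with mollifier $\tilde\phi$ and measure $dx+P(s)\delta_0$. By Theorem \ref{t:kato}, it converges to Brownian motion time-changed by that measure. The mean exit time of this limit from $(-1,1)$ is $1+P(s)>2$. The first coordinate of $X$ is Brownian motion time-changed by $dx+\delta_0$, for which the mean exit time is $2$. So $X^r$ does not converge to $X$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} S. Albeverio and Z.-M. Ma, Additive functionals, nowhere Radon and Kato class smooth measures associated with Dirichlet forms. \emph{Osaka J. Math.} 29 (1992), 247--265.

\bibitem{BK} R. F. Bass and D. Khoshnevisan, Local times on curves and uniform invariance principles. \emph{Probab. Theory Related Fields} 92 (1992), 465--492.

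\bibitem{BDM} J. Baxter, G. Dal Maso and U. Mosco, Stopping times and $\Gamma$-convergence. \emph{Trans. Amer. Math. Soc.} 303 (1987), 1--38.

\bibitem{Bi} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{CF} Z.-Q. Chen and M. Fukushima, \emph{Symmetric Markov Processes, Time Change, and Boundary Theory}. Princeton University Press, 2012.

\bibitem{CY} Z.-Q. Chen and Y. Yu, Discrete approximation to time-changed Brownian motions. arXiv:2609.07789.

\bibitem{DS} P. D. Dragnev and E. B. Saff, Constrained energy problems with applications to orthogonal polynomials of a discrete variable. \emph{J. Anal. Math.} 72 (1997), 223--259.

\bibitem{Dy} E. B. Dynkin, \emph{Markov Processes}. Springer, 1965.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. de Gruyter, 2011.

\bibitem{FST} M. Fukushima, K. Sato and S. Taniguchi, On the closable parts of pre-Dirichlet forms and the fine supports of underlying measures. \emph{Osaka J. Math.} 28 (1991), 517--535.

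\bibitem{GRV} C. Garban, R. Rhodes and V. Vargas, Liouville Brownian motion. \emph{Ann. Probab.} 44 (2016), 3076--3110.

\bibitem{KK} Yu. N. Kartashov and A. M. Kulik, Invariance principle for additive functionals of Markov chains. arXiv:0704.0508.

\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{No} R. Noda, Convergence of space-time occupation measures of stochastic processes and its application to collisions. arXiv:2510.19936.

\bibitem{Oo} T. Ooi, Convergence of processes time-changed by Gaussian multiplicative chaos. arXiv:2305.00734.

\bibitem{PS} S. C. Port and C. J. Stone, \emph{Brownian Motion and Classical Potential Theory}. Academic Press, 1978.

\bibitem{RV} R. Rhodes and V. Vargas, Liouville Brownian motion at criticality. \emph{Potential Anal.} 43 (2015), 149--197.

\bibitem{St63} C. Stone, Limit theorems for random walks, birth and death processes, and diffusion processes. \emph{Illinois J. Math.} 7 (1963), 638--660.

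\bibitem{St65} C. Stone, A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36 (1965), 546--551.

\end{thebibliography}

\end{document}
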